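# Complete Classification of Bright Matter-Wave Soliton Molecules in Spin-1 Bose–Einstein Condensates with Non-autonomous Nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all self-bound states of the integrable spin-1 Gross–Pitaevskii equations with a Feshbach-managed nonlinearity, assuming only a finite number of atoms. Suppose that, along one sequence of rescaled times, the atoms concentrate in windows that grow more slowly than the logarithm of time. We prove that the condensate is then exactly a molecule of finitely or countably many ferromagnetic and polar solitons with a common velocity. Conversely, every summable sequence of distinct amplitudes, with arbitrary nonzero symmetric polarization matrices, gives a unique such molecule through an explicit series. It stays bound for all time and is almost periodic in its rest frame. The logarithmic threshold is optimal.

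**Highlights**

- Velocity resonance is necessary as well as sufficient for binding.
- All molecules, including infinite ones, are parametrized one-to-one.
- No smoothness, decay rate, genericity or smallness is assumed.
- Every other state spreads at least logarithmically, and non-solitonic mass forces spreading on at least the scale $T^{2/3}$.

## 1. Introduction

An optical trap leaves the hyperfine spin of a Bose–Einstein condensate free, so its solitons carry internal structure. When the density and spin-exchange couplings of an attractive spin-1 condensate are equal, the Gross–Pitaevskii (GP) equations are integrable. They then support ferromagnetic solitons (FSs), polar solitons (PSs) and their $N$-soliton superpositions [1, 2]. Integrability survives a time-dependent nonlinearity if the trap is varied to match it [3, 4].

Solitons of equal velocity can form a breathing bound state, or soliton molecule. Sakkaravarthi, Babu Mareeswaran and Kanna [5] constructed the two-soliton molecules of the non-autonomous spin-1 model, sorted them into ferromagnetic, polar and mixed types, and described their response to periodic and kink-like modulations. Ding et al. [6] obtained an $N$-fold Darboux transformation and bound states in a related model with gain and loss. These works produce molecules but do not decide whether other bound states exist.

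The closest converse known to us is due to Luo, Wei, Wei and Zhen [7]. They classified the real stationary $H^1$ states, which excludes molecules whose total density breathes. Tian and Tong [8] proved soliton resolution for decaying data by the Riemann–Hilbert method, which starts from regular scattering data with finitely many eigenvalues. Finite mass allows more. The scalar reduction has solutions with infinitely many solitons [9, 10], and soliton-free solutions that decay only like $T^{-1/3}$ [11]. Rigidity theorems for non-dispersing solutions are known for equations of Korteweg–de Vries type [12, 13]. We are not aware of one for the time-dependent spinor problem.

Our aim is to prove such a theorem, and so to turn the two-soliton construction of [5] into a necessary and sufficient description of all bound states. Section 2 presents the model and the meaning of confinement. Section 3 recalls the solitons and the spectral tools we need. Section 4 states and proves the classification and applies it to modulated condensates. Section 5 concludes, and two appendices contain the auxiliary proofs.

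## 2. The Mathematical Model and Method

We take the model of [5], with couplings $c_0=c_2=-c(t)$, where $c>0$ is twice continuously differentiable, and with trap $\frac12\Omega^2(t)x^2$. The three GP equations are

$$
i\Psi_t+\tfrac12\Psi_{xx}-\tfrac12\Omega^2x^2\Psi+2c\,\Psi\Psi^\dagger\Psi=0,\qquad 
\Psi=\begin{pmatrix}\psi_{+1}&\psi_0\\ \psi_0&\psi_{-1}\end{pmatrix}.\tag{1}
$$

The similarity transformation [3–5]

$$
\Psi=\sqrt c\;Q(X,T)\,e^{-i\dot c x^2/2c},\qquad X=\sqrt2\,c\,x,\qquad T=\int_0^tc^2\,dt',\tag{2}
$$

together with the condition

$$
\Omega^2=\ddot c/c-2(\dot c/c)^2,\tag{3}
$$

reduces (1) to

$$
iQ_T+Q_{XX}+2QQ^\dagger Q=0,\qquad Q=Q^\top.\tag{4}
$$

Direct substitution gives (3), whose right side is $-2$ times the one printed in Eq. (3e) of [5]. The two free constants in the transformation of [5] act as a scaling and a Galilean boost of (4), so we omit them.

We write $|Q|^2=\operatorname{tr}QQ^\dagger$ for the density, $M=\int|Q|^2dX$ for the mass, and $\|\cdot\|$ for the operator norm. A *finite-mass solution* is a solution in $C(\mathbb R;L^2)\cap L^4_{\rm loc}(\mathbb R;L^\infty)$. Tsutsumi's argument [14] uses only Strichartz estimates and conservation of $M$, so it applies to (4). Each $L^2$ datum has a unique such solution, which depends continuously on the datum at each time. Schwartz data remain Schwartz. Finite-mass solutions of (1) are the images of these under (2).

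We call $Q$ **confined with radii $R_n$** if there are times $T_n\to+\infty$ and centres $X_n$ such that

$$
\int_{|X-X_n|>R_n}|Q(X,T_n)|^2\,dX\to0 .
$$

Nothing is assumed about the centres or about other times.

The matrix equation in (4) is the compatibility condition of the Lax pair

$$
\Phi_X=(-i\lambda\sigma+U)\Phi,\qquad 
\Phi_T=\big(-2i\lambda^2\sigma+2\lambda U+i\sigma(U_X-U^2)\big)\Phi,\tag{5}
$$

where, in $2\times2$ blocks,

$$
\sigma=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad 
U=\begin{pmatrix}0&Q\\-Q^\dagger&0\end{pmatrix}.\qquad\text{We also set}\quad
J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
$$

Throughout, $\lambda=\xi+iy$ and $\mathbb C_+=\{y>0\}$. Our method uses no reflection coefficient. It rests on a subharmonicity estimate for the propagator of (5).

## 3. Bright Matter-Wave Solitons: Revisit

Let $k=\kappa+i\nu$ with $\kappa>0$, let $\eta=k(X+ikT)$, and let $\alpha\ne0$ be a complex symmetric $2\times2$ matrix. The one-soliton solution of [1, 5] is

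$$
Q=e^{\eta}\alpha\Big(I+\frac{e^{2\operatorname{Re}\eta}}{4\kappa^2}\,\alpha^\dagger\alpha\Big)^{-1}.\tag{6}
$$

It has velocity $2\nu$. It is an FS if $\operatorname{rank}\alpha=1$ and a PS if $\operatorname{rank}\alpha=2$.

To recognize such solitons inside an arbitrary finite-mass state we need three lemmas. They are essentially classical, and their proofs are in the appendices. Let $M_-(X)$ and $M_+(X)$ be the masses to the left and right of $X$.

**Lemma 1.** Let $Q\in L^2$ be symmetric and $\lambda\in\mathbb C_+$. The first equation of (5) has unique $4\times2$ solutions $e^{-i\lambda X}m_-$ and $e^{i\lambda X}m_+$ with

$$
m_-=\binom AB\to\binom I0\quad(X\to-\infty),\qquad m_+=\binom CD\to\binom 0I\quad(X\to+\infty).
$$

(a) The matrices $m_\pm$ have rank two, are holomorphic in $\lambda$, and satisfy $\|m_\pm\|\le1$ and

$$
\|A-I\|\le e^{M_-(X)/2y}-1,\qquad \|D-I\|\le e^{M_+(X)/2y}-1.\tag{7}
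$$

(b) The limit $a(\lambda)=\lim_{X\to+\infty}A$ exists. Both $m_\pm$ and $a$ depend continuously on $Q\in L^2$, locally uniformly in $\lambda$. The matrix $\Theta=(m_-,m_+)$ satisfies

$$
\det\Theta=\Delta:=\det a,\qquad \Theta^\top J\Theta=S:=\begin{pmatrix}0&a^\top\\-a&0\end{pmatrix}.\tag{8}
$$

(c) As $y\to\infty$,

$$
\Theta(X,iy)=I-\frac1{2y}\begin{pmatrix}\int_{-\infty}^XQQ^\dagger&Q(X)\\ Q^\dagger(X)&\int_X^\infty Q^\dagger Q\end{pmatrix}+o(1/y).\tag{9}
$$

This holds at every Lebesgue point of $Q$, and at every $X$ for the diagonal blocks. The expansion of $A$ also holds for $a$, with $X=+\infty$.

For $\lambda_j\in\mathbb C_+$ put $\kappa_j=2\operatorname{Im}\lambda_j$ and $b_j(\lambda)=(\lambda-\lambda_j)/(\lambda-\lambda_j^*)$.

**Lemma 2.** Let $f$ be holomorphic on $\mathbb C_+$, with $|f|\le1$ and $f(iy)=1-\omega/y+o(1/y)$. Then $\omega\ge0$ and $|1-f(\lambda)|\le\omega/y$. If the zeros $\lambda_j$ are listed with multiplicity, there is a measure $\mu\ge0$ with

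$$
-\ln|f|=-\sum_j\ln|b_j|+\int\frac{y\,d\mu(s)}{(\xi-s)^2+y^2},\qquad \sum_j\kappa_j+\mu(\mathbb R)=\omega.\tag{10}
$$

Moreover $\int-\ln|f(\xi+iy)|\,d\xi\le\pi\omega$ for every $y>0$. If $\mu=0$, then $f=\prod_jb_j$.

For $f=\Delta$ we have $\omega=M/2$, and (10) is the trace formula for the mass (compare [15] for the scalar equation). From now on $\mu$ denotes the measure belonging to $\Delta$. Thus $2\mu(\mathbb R)$ is the mass not carried by solitons. The measure $\mu$ may have a singular part.

Next, take finitely or countably many distinct $\lambda_j\in\mathbb C_+$ with $\sum\kappa_j<\infty$, and subspaces $W_j\subset\mathbb C^d$ of dimension $r_j\geq1$. Define the Blaschke–Potapov products [16]

$$
F_0=I,\qquad F_j=\Big(I-\frac{i\kappa_j}{\lambda-\lambda_j^*}P_j\Big)F_{j-1},\tag{11}
$$

where $P_j$ is the orthogonal projector onto $F_{j-1}(\lambda_j)W_j$.

**Lemma 3.** The $F_L$ converge to a holomorphic function $F=\mathcal B[W_j]$, with $\|F-F_L\|\le y^{-1}\sum_{j>L}\kappa_j$. It is the only holomorphic function on $\mathbb C_+$ satisfying, for some matrix $H$,

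$$
\|F\|\le1,\quad F(\lambda_j)W_j=0,\quad \det F=\prod_jb_j^{r_j},\quad F(iy)=I-H/y+o(1/y).\tag{12}
$$

Furthermore, $H=\sum_j\kappa_jP_j$.

We also use the local Smith form of a holomorphic matrix. It shows that $a^{-1}$ has a simple pole at $\lambda_j$ exactly when $\dim\ker a(\lambda_j)$ equals the order of the zero of $\det a$. In that case the residue has range $\ker a(\lambda_j)$.

## 4. Bright Matter-Wave Soliton Molecules

A set of **molecule data** consists of:

- a number of constituents $N\in\{1,2,\dots,\infty\}$ and a real number $\nu$;
- amplitudes $\kappa_1>\kappa_2>\dots>0$ with $\sum_j\kappa_j<\infty$;
- nonzero complex symmetric $2\times2$ matrices $\alpha_j$, of rank $r_j$.

Put $k_j=\kappa_j+i\nu$, $\lambda_j=ik_j/2$ and $\eta_j=k_j(X+ik_jT)$. Form the $2\times2$ product $a=\mathcal B[\operatorname{ran}\alpha_j]$. Its inverse has simple poles, with residues $\rho_j$ such that $\operatorname{ran}\rho_j=\operatorname{ran}\alpha_j$. Since $\alpha_j$ is symmetric, $\ker\rho_j^\top=\ker\alpha_j$. Hence

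$$
W_j(X,T)=\left\{\binom{i\,e^{\eta_j}\alpha_jz}{2\rho_j^\top z}:z\in\mathbb C^2\right\}\subset\mathbb C^4\tag{13}
$$

has dimension $r_j$. Let $P_j(X,T)$ be the projectors of the $4\times4$ product $\mathcal B[W_j(X,T)]$. The **molecule** with these data is

$$
Q(X,T)=2\sum_{j=1}^N\kappa_j\,\big(P_j(X,T)\big)_{12},\tag{14}
$$

where the subscript denotes the upper right block. For $N=1$ this is (6). For $N=2$, the rank patterns $(1,1)$, $(2,2)$ and $(1,2)$ or $(2,1)$ are the ferromagnetic, polar and mixed types of [5].

**Theorem 1 (classification).** For a nonzero finite-mass solution $Q$ of (4), the following are equivalent.

(i) $Q$ is confined with radii $R_n=o(\ln T_n)$.

(ii) $Q$ is a molecule (14).

(iii) For some real $\nu$, the map $T\mapsto e^{-i(\nu X+\nu^2T)}Q(X+2\nu T,T)$ is almost periodic from $\mathbb R$ to $L^2$.

Every set of molecule data defines a finite-mass solution, and different data define different solutions. These solutions satisfy $M=2\sum r_j\kappa_j$ and $\|Q\|\le\sum\kappa_j$.

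**Theorem 2 (absence of radiation).** If a finite-mass solution is confined with radii $R_n=o(T_n^{2/3})$, then $\mu=0$ and all zeros of $\Delta$ have the same real part.

The implication (iii)⇒(i) holds because an almost periodic function has relatively compact range. Since (iii) is invariant under $Q\mapsto Q^*(X,-T)$, one may equally use times tending to $-\infty$ in (i). Section 4.1 proves the existence statements and (ii)⇒(iii). Sections 4.2–4.4 prove Theorem 2 and (i)⇒(ii).

### 4.1. Molecules with Finitely or Infinitely Many Constituents

In this subsection $\Theta=(m_-,m_+)$ denotes $\mathcal B[W_j(X,T)]$, with partial products $\Theta_L$. We show at the end that it is the matrix of Lemma 1.

*Truncations.* With $\theta=\lambda X+2\lambda^2T$ we have $e^{\eta_j}=e^{-2i\theta(\lambda_j)}$, so $W_j(X,T)=e^{-i\theta(\lambda_j)\sigma}W_j(0,0)$. The dressing theorem [17, 18] states the following. If $\Phi$ is a fundamental solution of (5), and $P$ projects orthogonally onto $\Phi(\lambda_j)W$ for a fixed subspace $W$, then $(I-i\kappa_jP/(\lambda-\lambda_j^*))\Phi$ solves (5) with $Q$ replaced by $Q+2\kappa_jP_{12}$.

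Therefore $\Theta_Le^{-i\theta\sigma}$ solves (5) with potential $Q_L$, the $L$-th partial sum of (14). In particular $Q_L$ solves the matrix equation in (4), although it need not be symmetric. For $H_L=\sum_{j\le L}\kappa_jP_j$, the $1/\lambda$ terms of the $X$-equation give

$$
\partial_X(H_L)_{11}=\tfrac12Q_LQ_L^\dagger,\qquad \partial_X(H_L)_{22}=-\tfrac12Q_L^\dagger Q_L .
$$

*Convergence.* Replace $e^{\eta_j}$ in (13) by $e^{\kappa_jZ+i\varphi_j}$, where $\varphi$ lies on the compact torus $\mathbb T^N$. Denote the resulting sums by $\mathcal Q_L(Z;\varphi)$ and $\mathcal Q(Z;\varphi)$. A phase common to all the $e^{\eta_j}$ just multiplies (14) by that phase. Hence

$$
Q(X,T)=e^{i(\nu X-\nu^2T)}\,\mathcal Q\big(X-2\nu T;(\kappa_j^2T)_j\big).\tag{15}
$$

Uniformly in $\varphi$, the space $W_j$ tends to $\{0\}\oplus\operatorname{ran}\rho_j^\top$ as $Z\to-\infty$, and to $\operatorname{ran}\alpha_j\oplus\{0\}$ as $Z\to+\infty$. Each step of (11) depends continuously on the subspaces. So $(P_j)_{11}\to0$ at $-\infty$ and $(P_j)_{22}\to0$ at $+\infty$, uniformly in $\varphi$. Absorbing $e^{i\varphi_j}$ into $\alpha_j$ does not change $a$, so the identities for $H_L$ apply and give

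$$
\int_{-\infty}^Z|\mathcal Q_L|^2=2\sum_{j\le L}\kappa_j\operatorname{tr}(P_j)_{11},\qquad 
\int_Z^{\infty}|\mathcal Q_L|^2=2\sum_{j\le L}\kappa_j\operatorname{tr}(P_j)_{22}.\tag{16}
$$

Since $\sum\kappa_j<\infty$, these tails vanish at $-\infty$ and $+\infty$ respectively, uniformly in $L$ and $\varphi$. Also $\|(P_j)_{12}\|\le\frac12$, so $\|\mathcal Q-\mathcal Q_L\|\le\sum_{j>L}\kappa_j$.

It follows that $\mathcal Q_L\to\mathcal Q$ in $L^2\cap L^\infty$, uniformly in $\varphi$, and that $\varphi\mapsto\mathcal Q$ is continuous into $L^2$. The matrix equation passes to the limit, and (15) gives (iii). Adding the two identities in (16) gives the mass.

*Symmetry.* With $S$ built from $a$ as in (8), consider

$$
\Lambda=\Theta S^{-1}\Theta^\top=m_+a^{-\top}m_-^\top-m_-a^{-1}m_+^\top .
$$

The relation $\Theta(\lambda_j)W_j=0$ reads

$$
m_+(\lambda_j)\rho_j^\top=-\tfrac i2\,e^{\eta_j}m_-(\lambda_j)\alpha_j.\tag{17}
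$$

The residue of $\Lambda$ at $\lambda_j$ is therefore $-\frac i2e^{\eta_j}m_-(\alpha_j-\alpha_j^\top)m_-^\top=0$. So $\Lambda$ is holomorphic. It is bounded, because $\Lambda\det a$ is bounded and $\det a$ is a Blaschke product.

The boundary values of $\Theta$ and $a$ are contractions with unimodular determinant, hence unitary. Thus $\|\Lambda\|\le1$. Since also $\det\Lambda=1$, the matrix $\Lambda$ is unitary throughout $\mathbb C_+$, and so it is constant. Letting $\lambda\to i\infty$ gives $\Lambda=J^{-1}$. The upper left block of this identity, at order $1/y$, is $Q=Q^\top$.

*Uniqueness of the data.* By the tail bound in Lemma 3, the $X$-equation and the limits at $\mp\infty$ pass from $\Theta_L$ to $\Theta$. Hence $m_\pm$ are the solutions of Lemma 1. The identity $\Lambda=J^{-1}$ is equivalent to $\Theta^\top J\Theta=S$, so $a$ is the matrix of Lemma 1 too. Thus $Q$ determines the $\lambda_j$ as the zeros of $\Delta$, and determines the $\alpha_j$ through (17). ∎

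### 4.2. Confinement Excludes Radiation

Now let $Q$ be any finite-mass solution, and put $g=-\ln|\Delta|$. Since $a$ is a $2\times2$ contraction,

$$
g/2\le\ln\|a^{-1}\|\le g .
$$

For given $X,X',T$, set $\theta=\lambda(X-X')+2\lambda^2T$ and

$$
G(\lambda)=e^{i\theta}m_+(X,T)\,a^{-\top}m_-(X',0)^\top-e^{-i\theta}m_-(X,T)\,a^{-1}m_+(X',0)^\top.\tag{18}
$$

**Lemma 4.** The matrix $a$ is independent of $T$, and $G$ extends holomorphically to $\mathbb C_+$. If $T\ge1$, $0<\delta<1$ and $y=\delta T^{-1/3}$, then

$$
\int_{\mathbb R}\big(\ln\|G(\xi+iy)\|-|\operatorname{Im}\theta|\big)_+\,d\xi\le2\delta(1+M).\tag{19}
$$

*Proof.* First let $Q$ be a Schwartz solution. By compatibility and the normalization at infinity, $\Theta e^{-i(\lambda X+2\lambda^2T)\sigma}$ solves both equations (5). Letting $X\to+\infty$ in the $T$-equation gives $a_T=0$.

By (8), $GJ=\Theta(X,T)e^{-i\theta\sigma}\Theta(X',0)^{-1}$. This is the propagator of (5) from $(X',0)$ to $(X,T)$. It is entire in $\lambda$, has determinant one, and is unitary for real $\lambda$. So $u=\ln\|G\|$ is continuous, subharmonic, nonnegative, and zero on $\mathbb R$.

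The Hermitian parts of the two coefficients in (5) are $y\sigma$ and $4\xi y\sigma+2iyU$. By Gronwall's inequality, $u$ grows at most linearly in $\xi$ on the strip $0\le y\le Y$, where we choose $Y=T^{-1/3}$. The Phragmén–Lindelöf principle gives

$$
u(\xi+iy)\le\int p(s)\,u(\xi-s+iY)\,ds,\qquad p(s)=\frac1{2Y}\,\frac{\sin(\pi y/Y)}{\cosh(\pi s/Y)+\cos(\pi y/Y)} .
$$

Applying this Poisson kernel to the harmonic functions $y$ and $\xi^2y-y^3/3$ shows that

$$
\int p=\frac yY,\qquad \int s^2p=\frac{y(Y^2-y^2)}{3Y}\le\frac{yY}3 .
$$

We have $\operatorname{Im}\theta=4Ty\zeta$, where $\zeta=\xi+(X-X')/4T$. On the upper edge of the strip, (18) gives

$$
u\le4TY|\zeta|+\phi,\qquad \phi=g(\xi+iY)+e^{-8TY|\zeta|}.
$$

By Lemma 2, $\int\phi\,d\xi\le\pi M/2+1/(4TY)$. Since $p$ is even,

$$
u(\xi+iy)-4Ty|\zeta|\le4TY\int p(s)\,(|s|-|\zeta|)_+\,ds+(p*\phi)(\xi).
$$

The right side is nonnegative. Its integral over $\xi$ is at most

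$$
\frac yY\Big(\frac43TY^3+\frac{\pi M}2+\frac1{4TY}\Big)\le2\delta(1+M).
$$

For general $Q$, approximate $Q(\cdot,0)$ in $L^2$ by symmetric Schwartz data. By Lemma 1, $a$ remains conserved in the limit, and the corresponding functions $G$ converge locally uniformly away from the zeros of $\Delta$. The maximum principle extends the convergence across those zeros. Fatou's lemma gives (19). ∎

We now show that confinement makes $\|G\|$ large wherever $g$ is large. Fix $T\geq 1$, $X_0$ and $R>0$, keep $y=\delta T^{-1/3}$, and set

$$
\varepsilon=\int_{|X-X_0|>R}|Q(X,T)|^2dX+\int_{|X|>R}|Q(X,0)|^2dX .
$$

We use (18) with two choices of endpoints:

| | $(X,X')$ | range of $\xi$ | loss function |
|---|---|---|---|
| 1 | $(X_0-R,\ R)$ | $\xi>\xi_1=\frac{2R-X_0}{4T}$ | $h_1=-\ln\lvert\det A(X,T)\det D(X',0)\rvert$ |
| 2 | $(X_0+R,\ -R)$ | $\xi<\xi_2=\frac{-2R-X_0}{4T}$ | $h_2=-\ln\lvert\det D(X,T)\det A(X',0)\rvert$ |

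By (9) and Lemma 2, $h_l\ge0$ and $\int(h_1+h_2)\,d\xi\le\pi\varepsilon/2$. In the range of choice $l$, put $s=|\operatorname{Im}\theta|=4Ty|\xi-\xi_l|$.

For choice 1, the term of (18) carrying the large exponential contains the block $Aa^{-1}D^\top$. For choice 2 it contains $Da^{-\top}A^\top$. The smallest singular value of a contraction is at least the modulus of its determinant. In both cases, therefore,

$$
\|G\|\ge\|a^{-1}\|\,\big(e^{s-h_l}-e^{-s}\big).
$$

Wherever $s>h_l$, this implies

$$
\tfrac12g\le(\ln\|G\|-s)_++h_l-\ln(1-e^{-s}).\tag{20}
$$

Let $E_l$ be the part of range $l$ where $s\le h_l$. Then

$$
\int h_l\,d\xi\ge\int_{E_l}4Ty|\xi-\xi_l|\,d\xi\ge2Ty|E_l|^2 .
$$

So the set $E=E_1\cup E_2\cup[\xi_2,\xi_1]$ has measure

$$
|E|\le R/T+\sqrt{\pi\varepsilon/(2Ty)} .
$$

Integrating (20) over the two ranges, and using (19) and $\int_0^\infty-\ln(1-e^{-s})\,ds=\pi^2/6$, we obtain

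$$
\int_{\mathbb R\setminus E}g\,d\xi\le8\delta(1+M)+\pi\varepsilon+\frac{\pi^2}{6Ty}.
$$

Write $\mu_0=\mu(\mathbb R)$. The Poisson integral of $\mu$ in (10) has total integral $\pi\mu_0$. It is bounded by $g$ off $E$ and by $\mu_0/y$ on $E$. Hence

$$
\pi\mu_0\le8\delta(1+M)+\pi\varepsilon+\frac{\pi^2}{6\delta T^{2/3}}+\mu_0\Big(\frac{R}{\delta T^{2/3}}+\sqrt{\frac{\pi\varepsilon}{2\delta^3}}\Big).\tag{21}
$$

Apply (21) with $T=T_n$, $X_0=X_n$ and $R=\max(R_n,T_n^{1/3})$. Under the hypothesis of Theorem 2, $\varepsilon\to0$ and $R/T^{2/3}\to0$. Thus $\pi\mu_0\le8\delta(1+M)$ for every $\delta\in(0,1)$, and so $\mu=0$. ∎

### 4.3. Necessity of Velocity Resonance

Let $\lambda_j=i(\kappa_j+i\nu_j)/2$ be a zero of $\Delta$, and let $q\geq1$ be the order of the pole of $a^{-1}$ there. Define $k_j=\kappa_j+i\nu_j$ and $\eta_j$ as before. Take $X'=0$ in (18), and set

$$
K=a^{-1}m_+(0,0)^\top,\qquad \tilde K=a^{-\top}m_-(0,0)^\top .
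$$

Since $m_\pm$ have rank two, both have poles of exact order $q$. Write $K_l,\tilde K_l$ for their coefficients of $(\lambda-\lambda_j)^{-l}$.

By Lemma 4, $e^{2i\theta}m_+\tilde K-m_-K$ is holomorphic at $\lambda_j$. The vanishing of its leading Laurent coefficient gives

$$
m_+\tilde K_q=e^{\eta_j}m_-K_q,\qquad |e^{\eta_j}|=e^{\kappa_j(X-2\nu_jT)},\tag{22}
$$

where $m_\pm$ are evaluated at $(X,T,\lambda_j)$.

At $(X_n-R_n,T_n)$ we have $A\to I$ by (7), so (22) bounds $|e^{\eta_j}|$ from above. At $(X_n+R_n,T_n)$ we have $D\to I$, so (22) bounds it from below. Consequently

$$
|X_n-2\nu_jT_n|\le R_n+O(1).\tag{23}
$$

Since $R_n=o(T_n)$, every $\nu_j$ equals $\lim X_n/2T_n$. This completes the proof of Theorem 2.

Suppose now that $q\ge2$. The next Laurent coefficient must also vanish. With primes denoting $\lambda$-derivatives at $\lambda_j$,

$$
2i\theta'\,m_+\tilde K_q=e^{\eta_j}(m_-'K_q+m_-K_{q-1})-m_+'\tilde K_q-m_+\tilde K_{q-1}.
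$$

Cauchy's estimate gives $\|m_\pm'\|\le2/\kappa_j$, while $|\theta'|=|X+4\lambda_jT|\ge2\kappa_jT$. Evaluating at $(X_n+R_n,T_n)$ and using (23), we find

$$
T_n\le \text{const}\cdot e^{2\kappa_jR_n}.
$$

This is impossible if $R_n=o(\ln T_n)$. Under (i), therefore, every pole of $a^{-1}$ is simple. ∎

### 4.4. Reconstruction of the Molecule

Assume (i). We have shown that $\Delta=\prod b_j^{r_j}$, where $\lambda_j=i(\kappa_j+i\nu)/2$ and $\sum r_j\kappa_j=M/2>0$. In particular there is at least one zero, and the $\kappa_j$ can be put in decreasing order. The residue $\rho_j$ of $a^{-1}$ has rank $r_j$ and range $\ker a(\lambda_j)$.

The residue of (18) with $X'=0$ vanishes, so at $\lambda_j$

$$
m_+(X,T)\,\rho_j^\top\, m_-(0,0)^\top=e^{\eta_j}\,m_-(X,T)\,\rho_j\,m_+(0,0)^\top.\tag{24}
$$

Multiplying by a right inverse of $m_-(0,0)^\top$ gives (17), with a matrix $\alpha_j$ that is independent of $(X,T)$ and has range inside $\operatorname{ran}\rho_j$. Since $m_\pm$ are injective, (17) shows that $\ker\alpha_j=\ker\rho_j^\top$. Hence $\operatorname{ran}\alpha_j=\ker a(\lambda_j)$.

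At $X=T=0$, equation (24) says that $m_+\rho_j^\top m_-^\top=-\frac i2m_-\alpha_jm_-^\top$ is symmetric. Therefore $\alpha_j$ is symmetric, and we have a set of molecule data. By Lemma 3, $a=\mathcal B[\operatorname{ran}\alpha_j]$.

It remains to identify $\Theta$. Its four columns have length at most one, and $|\det\Theta|=|\Delta|=1$ almost everywhere on $\mathbb R$. Equality in Hadamard's inequality forces the boundary values of $\Theta$ to be unitary. Hence $\|\Theta\|\le1$ on $\mathbb C_+$.

By (17), $\Theta(\lambda_j)$ annihilates the space (13). Together with (8) and (9), this verifies (12) at every Lebesgue point $X$ of $Q(\cdot,T)$. Lemma 3 now gives $\frac12Q=\sum\kappa_j(P_j)_{12}$, which is (14). Theorem 1 is proved. ∎

### 4.5. Molecules under Modulated Nonlinearities

**Corollary 1.** Assume (3) and $\int_0^\infty c^2dt=\infty$. Every nonzero finite-mass solution of (1) has exactly one of the following behaviours.

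(a) It is the image of a molecule (14) under (2). For every $\varepsilon>0$ there is $R$ such that, at all times, the mass outside $|x-\sqrt2\,\nu T(t)/c(t)|\le R/c(t)$ is less than $\varepsilon$.

(b) There are $\gamma,\varepsilon_0>0$ such that, for all large $t$, every interval of length $\gamma\ln T(t)/c(t)$ misses mass at least $\varepsilon_0$.

*Proof.* Under (2), $|\Psi|^2dx=|Q|^2dX/\sqrt2$. If (b) fails, taking $\gamma=\varepsilon_0=1/n$ produces a sequence as in (i). Then (a) follows from Theorem 1, (15) and (16). Clearly (a) excludes (b). ∎

The periodic and kink-like modulations $c=p_1+p_2\operatorname{sn}(p_3t+p_4,m)$ of [5], with $p_1>|p_2|$, are covered. For them $T(t)$ is comparable to $t$. The divergence of $\int c^2dt$ cannot be dropped, since otherwise $Q(\cdot,T(t))$ converges in $L^2$ and every solution stays localized.

The logarithm is optimal. A double-pole solution $v$ of the scalar equation consists asymptotically of two solitons whose distance grows like $\ln T$ [19]. Then $Q=\operatorname{diag}(v,0)$ is confined with radii $O(\ln T_n)$, but it violates (iii).

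Because the parametrization is one-to-one, it also settles which molecules breathe periodically.

**Corollary 2.** Let $\nu=0$, $\tau>0$ and $V\in U(2)$. A molecule satisfies $Q(\cdot,T+\tau)=VQ(\cdot,T)V^\top$ if and only if

$$
e^{i\kappa_j^2\tau}\alpha_j=V\alpha_jV^\top\qquad\text{for all }j.\tag{25}
$$

Thus a finite molecule is periodic up to a phase exactly when the differences $\kappa_j^2-\kappa_1^2$ are commensurate. An infinite molecule is never periodic, even up to a phase and a spin rotation.

*Proof.* A time shift sends $\alpha_j$ to $e^{i\kappa_j^2\tau}\alpha_j$. The map $Q\mapsto VQV^\top$ conjugates $\Theta$ by $\operatorname{diag}(V,V^*)$, so by (17) it sends $\alpha_j$ to $V\alpha_jV^\top$. Uniqueness of the data gives (25).

The map $\alpha\mapsto V\alpha V^\top$ on symmetric matrices has at most three eigenvalues. If $N=\infty$, the distinct numbers $\kappa_j$ tend to zero, so $e^{i\kappa_j^2\tau}$ takes infinitely many values. ∎

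In particular, consider a stationary state $Q=e^{ihT}Q(\cdot,0)e^{ihT}$ with $h$ real and diagonal. Each $\alpha_j$ is then an eigenvector of $\alpha\mapsto h\alpha+\alpha h$ with eigenvalue $\kappa_j^2$, so there are at most three constituents. This agrees with the real stationary states found in [7].

## 5. Conclusions

We have classified the bound states of the integrable non-autonomous spin-1 condensate among all states of finite mass. They are exactly the velocity-resonant molecules (14), with finitely or countably many ferromagnetic and polar constituents of summable amplitudes. The two-soliton molecules of [5] are the case $N=2$. Every other state spreads at least logarithmically in the rescaled variables, and any non-solitonic mass forces spreading on at least the scale $T^{2/3}$.

For finite $N$, the existence of these molecules follows from known soliton formulas [1, 6]. What is new here is the converse without decay or spectral assumptions, the two spreading thresholds, and the one-to-one parametrization that includes infinite spinor molecules.

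The proof requires $c_0=c_2$ and the condition (3), and it makes no claim about stability. We have also not proved that the exponent $2/3$ is optimal, although it matches the decay rate $T^{-1/3}$ of the finite-mass solutions in [11]. A natural next question is which molecules survive when $c_2$ is detuned from $c_0$.

## Appendix A. Proof of Lemma 1

The equations for $m_-$ are $A_X=QB$ and $B_X=2i\lambda B-Q^\dagger A$. In integral form,

$$
B(X)=-\int_{-\infty}^Xe^{2i\lambda(X-s)}Q^\dagger A\,ds,\qquad A(X)=I+\int_{-\infty}^XQB\,dr .
$$

Substitution gives a Volterra equation for $A$. On $(-\infty,X]$ its kernel is bounded by

$$
\|Q(s)\|\int_s^Xe^{-2y(r-s)}\|Q(r)\|\,dr,
$$

whose integral in $s$ is at most $M_-(X)/2y$ by Young's inequality. The Neumann series therefore converges, also for $X=+\infty$. This gives (7), holomorphy in $\lambda$, and continuity in $Q$. The function $B$ is in $L^2$ and vanishes at $\pm\infty$.

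Since $(A^\dagger A+B^\dagger B)_X=-4yB^\dagger B$, we have $\|m_-\|\le1$. The same monotonicity, applied to the difference of two solutions, gives uniqueness. The columns are independent near $-\infty$, hence everywhere. The matrix $m_+$ is treated in the same way, starting from $C_X=-2i\lambda C+QD$ and $D_X=-Q^\dagger C$.

For $\lambda=iy$, the kernel $2ye^{-2ys}\mathbf 1_{s>0}$ is an approximate identity, and $A=I+O(1/y)$ uniformly. Thus $2yB\to-Q^\dagger$ in $L^2$ and at Lebesgue points. With the analogous statement for $C$, this proves (c).

Finally, the coefficient $-i\lambda\sigma+U$ is traceless, so $\det\Theta$ is constant in $X$. Since $Q=Q^\top$, the matrix $J(-i\lambda\sigma+U)$ is symmetric, so $\Phi_1^\top J\Phi_2$ is constant for any two solutions. Evaluating these constants at $X=\pm\infty$ gives (8). ∎

## Appendix B. Proofs of Lemmas 2 and 3

*Lemma 2.* The function $i(1-f)$ has nonnegative imaginary part and is $O(1/y)$ on the imaginary axis. By the Herglotz representation, it is the Cauchy transform of a finite positive measure, of mass $\omega$. Hence $\omega\ge0$ and $|1-f|\le\omega/y$.

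The canonical factorization [20] gives the first formula in (10), possibly with an extra term $\beta y$, $\beta\ge0$. Set $\lambda=iy$, multiply by $y$, and let $y\to\infty$. Fatou's lemma gives $\beta=0$ and $\sum\kappa_j+\mu(\mathbb R)\le\omega$. Equality follows by dominated convergence, because $-y\ln|b_j(iy)|\le4\kappa_j$ for $y\ge\sup_j\kappa_j$.

The integral bound follows from

$$
\int-\ln|b_j(\xi+iy)|\,d\xi=\pi\min(2y,\kappa_j).
$$

If $\mu=0$, then $f/\prod b_j$ is a unimodular constant, and it equals one at $i\infty$. ∎

*Lemma 3.* Each factor in (11) equals $I-P_j+b_jP_j$. It is a contraction on $\mathbb C_+$, is unitary on $\mathbb R$, and is invertible away from $\lambda_j$. It differs from $I$ by at most $\kappa_j/y$. This gives convergence, the tail bound and (12), with $H=\sum\kappa_jP_j$.

Conversely, let $F$ satisfy (12), and put $E_L=FF_L^{-1}$. If $E_{L-1}$ is holomorphic, then $E_{L-1}(\lambda_L)$ annihilates $F_{L-1}(\lambda_L)W_L=\operatorname{ran}P_L$. So $E_L=E_{L-1}(I-P_L+b_L^{-1}P_L)$ is holomorphic too. It is bounded and has contractive boundary values, hence $\|E_L\|\le1$. Moreover

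$$
E_L(iy)=I-(H-H_L)/y+o(1/y),\qquad H_L=\sum_{j\le L}\kappa_jP_j .
$$

Lemma 2, applied to $z^\dagger E_Lz$ for unit vectors $z$, gives $H-H_L\ge0$ and

$$
|1-z^\dagger E_L(\lambda)z|\le z^\dagger(H-H_L)z/y .
$$

Since $\det E_L=\prod_{j>L}b_j^{r_j}$, we have $\operatorname{tr}(H-H_L)=\sum_{j>L}r_j\kappa_j\to0$. Thus $H_L\to H$ and $E_L\to I$, so $F=\mathcal B[W_j]$. ∎
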